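# A short proof of boundary ε-regularity for the Navier–Stokes equations in moving domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Breit's ε-regularity theorem at a rough moving boundary. A divergence-preserving change of variables produces the flat Stokes system, with an error controlled by a one-dimensional inequality. One induction on two quantities then gives Hölder continuity, at boundary and interior points simultaneously. The proof applies to every parabolic $C^{1,\gamma}$ boundary, $\gamma>0$.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $n$. Let $L$ be the width of a tubular neighbourhood of $\partial\Omega$, and let $I=(0,T)$. Given $\eta:\bar I\times\partial\Omega\to\mathbb R$ with $\sup|\eta|<L$, let $\Omega_{\eta(t)}$ be the domain bounded by $\{a+\eta(t,a)n(a):a\in\partial\Omega\}$. In this moving domain we consider
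$$\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi=f,\qquad \operatorname{div}u=0,\tag{1}$$
with $u=0$ on the moving boundary.

Call $(u,\pi)$ a *suitable solution with exponents* $l,s>1$ if
$$u\in L^\infty_tL^2_x,\qquad \nabla u\in L^2_{t,x},\qquad \partial_tu,\ \nabla^2u,\ \pi,\ \nabla\pi\in L^l_tL^s_x,$$
if (1) and the boundary condition hold, and if
$$\int\zeta|u|^2(t)+2\int^t\!\!\int\zeta|\nabla u|^2\le\int^t\!\!\int\Big(|u|^2(\partial_t\zeta+\Delta\zeta)+(|u|^2+2\pi)u\cdot\nabla\zeta+2\zeta f\cdot u\Big)\tag{2}$$
for all $0\le\zeta\in C_c^\infty(I\times\mathbb R^3)$ and a.e. $t$.

The boundary suitable weak solutions of [1] have these properties, and the exponents chosen there are $(5/3,15/14)$. In [1], the support of $\zeta$ is required to meet the boundary. This makes no difference: add a small multiple of a fixed test function that meets it, and pass to the limit.

**Theorem 1.** *Let $0<\gamma<1$, $\kappa>5/2$ and $l,s>1$. Assume that*
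$$\eta\in L^\infty(I;C^{1,\gamma}(\partial\Omega))\cap C^{(1+\gamma)/2}(\bar I;C(\partial\Omega)),\qquad f\in L^\kappa_{t,x}.\tag{3}$$
*There are $\varepsilon_0,\alpha>0$, depending only on $\gamma,\kappa,l,s$, and $r_0>0$, depending also on $\Omega,\eta,\|f\|_{L^\kappa}$, with the following property. Let $(u,\pi)$ be suitable with exponents $l,s$. Let $x_0\in\partial\Omega_{\eta(t_0)}$, $r\le r_0$ and $I_r=(t_0-r^2,t_0+r^2)\subset I$. If*
$$r^{-2}\int_{I_r}\int_{\Omega_\eta\cap B_r(x_0)}|u|^3+\Big(r^{-5/3}\int_{I_r}\int_{\Omega_\eta\cap B_r(x_0)}|\pi|^{5/3}\Big)^{9/5}<\varepsilon_0,\tag{4}$$
*then $u$ is $\alpha$-Hölder continuous in the parabolic metric, up to the boundary, in a neighbourhood of $(t_0,x_0)$.*

**This contains the main theorem of [1]** (Theorem 4.3 there). That theorem derives Hölder continuity from (4) when the boundary has small Lipschitz constant and
$$\eta\in C(\bar I;B^\mu_{p,p}\cap W^{2,2}\cap C^1),\qquad \partial_t\eta\in L^3(I;W^{1,q_0}),$$
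where $p>15/4$, $\mu>2-1/p$ and $q_0>2$. In two dimensions $B^\mu_{p,p}\subset C^{1,1/5}$ and $W^{1,q_0}\subset L^\infty$. The second embedding gives $\eta\in C^{2/3}(\bar I;C)$. Hence $\eta$ satisfies (3) with $\gamma=1/5$.

The hypothesis on the force in [1] is $f\in L^p$, and it appears in the blow-up lemma rather than in the statement of the theorem. Some hypothesis of this kind is necessary; see §6.3.

**Previous results.** The interior theory is due to Scheffer and to Caffarelli, Kohn and Nirenberg [3]. Seregin treated flat boundaries, first by compactness [10] and later directly (see [11]). Seregin, Shilkin and Solonnikov [12] treated $C^2$ boundaries.

Breit treated rough fixed domains [2] and rough moving domains [1]. The proof in [1], the only one I know for rough moving domains, is a blow-up argument. It rests on four lemmas about Stokes systems with Sobolev-multiplier coefficients and on the pressure analysis of [2].

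Wang [15] recently treated fixed $W^{2-1/p,p}$ domains with $p>3$ and $\kappa>5/2$. That proof compares with the flat Stokes system, as ours does, but it uses blow-up, two multiplier classes and interior–boundary patching. Li [8] proves a different criterion, global $L^4$ smallness in a fixed smooth domain, by weak–strong uniqueness.

**What is new.** The proof below uses no blow-up, no multiplier theory, and no Stokes theory with variable coefficients or nonzero divergence. It does not transform (2), and it needs no separate interior theorem. Apart from Sobolev and Poincaré inequalities, its only inputs are two classical linear estimates for the flat Stokes system, stated in §3.

It also gives more. The assumptions on $\nabla^2\eta$ and $\partial_t\nabla\eta$ disappear. The boundary singular set has zero one-dimensional parabolic Hausdorff measure (§6.2), where [1, 2, 15] obtain dimension $5/3$.

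The individual devices are known. They are the Dahlberg–Kenig–Nečas–Stein flattening in its parabolic form (see [5]), the Piola transform (see [6]), Seregin's Stokes splitting [10], Simon's absorption argument [13], and iteration with the backward heat kernel [3, 7]. The simplification comes from combining the first two with a spatial exponent $s$ close to $1$. The singular coefficients they create are then harmless, by inequality (11) below.

**Conventions.** Decreasing $\gamma$ and $s$ weakens the hypotheses, so we assume
$$\gamma\le\min\{\tfrac12,\,2-\tfrac5\kappa\},\qquad 1<s\le\tfrac98,\qquad(1-\gamma)s<1,$$
and we put $\alpha=\gamma/2$. In §§2–5 we take $l=3/2$. This covers all $l\ge3/2$, including Breit's choice. Smaller $l$ are reduced to this case in §6.1. Constants in $\lesssim$ depend only on the exponents.

Write $x=(x',x_3)$. For $z=(t_z,x_z)$ put
$$Q_r(z)=(t_z-r^2,t_z)\times\big(x_z+(-r,r)^3\big),\qquad \mathcal C_r=(-r^2,r^2)\times(-r,r)^3.$$
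The parabolic distance is $d(z,\tilde z)=\max\{|t_z-t_{\tilde z}|^{1/2},|x_z-x_{\tilde z}|_\infty\}$.

## 2. Reduction to a local statement

**Proposition 2.** *The following holds for all sufficiently small $\varepsilon>0$. Let $\varphi:(-1,1)\times(-1,1)^2\to\mathbb R$ satisfy*
$$\begin{gathered}|\varphi|+|\nabla\varphi|\le\varepsilon,\\ |\varphi(\tau,\xi)-\varphi(t,x')-\nabla\varphi(t,x')\cdot(\xi-x')|\le\varepsilon\big(|\tau-t|^{1/2}+|\xi-x'|\big)^{1+\gamma}.\end{gathered}\tag{5}$$
*Let $(u,\pi)$ be suitable in $D=\{(t,x)\in\mathcal C_1:x_3>\varphi(t,x')\}$, with $u=0$ on the graph and test functions in $C_c^\infty(\mathcal C_1)$. If*
$$\|u\|_{L^3(D)}+\|\pi\|_{L^{3/2}(D)}+\|f\|_{L^\kappa(D)}\le\varepsilon,\tag{6}$$
*then $u$ is $\alpha$-Hölder continuous with respect to $d$ on $\overline{D\cap\mathcal C_{1/10}}$.*

*Proof of Theorem 1 from Proposition 2.* In the tubular neighbourhood write $x=a(x)+\sigma(x)n(a(x))$, and put $g(t,x)=\eta(t,a(x))-\sigma(x)$. Near the moving boundary the fluid occupies $\{g>0\}$. We have $|\nabla g|\ge1$, because $n\cdot\nabla g=-1$.

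The function $g$ has the regularity (3). Moreover, $\nabla g$ is $\gamma/2$-Hölder in time. To see this, apply $\|\nabla w\|_\infty\lesssim\delta^{-1}\|w\|_\infty+\delta^\gamma[\nabla w]_{C^\gamma}$ to $w=g(t)-g(\tau)$ with $\delta=|t-\tau|^{1/2}$.

Translate and rotate so that $(t_0,x_0)=0$ and $\nabla g(0)=|\nabla g(0)|e_3$. For small $\lambda$, the function $g_\lambda(t,x)=g(\lambda^2t,\lambda x)/(\lambda|\nabla g(0)|)$ satisfies on $\mathcal C_1$
$$|g_\lambda-x_3|+|\nabla g_\lambda-e_3|+[\nabla g_\lambda]_{C^\gamma_x}+[g_\lambda]_{C_t^{(1+\gamma)/2}}\le K\lambda^\gamma,\qquad K=K(\Omega,\eta).$$
By the implicit function theorem, $\{g_\lambda>0\}=\{x_3>\varphi\}$ with $\nabla\varphi=-\nabla'g_\lambda/\partial_3g_\lambda$. The quantities $|\varphi|$, $|\nabla\varphi|$, $[\nabla\varphi]_{C^\gamma_x}$ and $[\varphi]_{C_t^{(1+\gamma)/2}}$ are all $\lesssim K\lambda^\gamma$. So (5) holds for all small $\lambda$.

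Take $\lambda=r/2$, so that $(-\lambda,\lambda)^3\subset B_r$. Rescale $(u,\pi,f)$ to $(\lambda u,\lambda^2\pi,\lambda^3f)(\lambda^2t,\lambda x)$. By (4), the left side of (6) is $\lesssim\varepsilon_0^{1/3}+r^{3-5/\kappa}\|f\|_{L^\kappa}$. Proposition 2 therefore applies if $\varepsilon_0$ and $r_0$ are small. ∎

## 3. The flat Stokes system

We use coordinates $(t,y)$ and write $h=y_3$ for the height. A superscript $+$ denotes intersection with $\{h>0\}$. Centres $z$ of the boxes $Q_r^+(z)$ may have any height $h(z)\ge0$. For a pair $(v,q)$ put
$$W=(\partial_tv,\nabla^2v,\nabla q),\qquad R=\partial_tv-\Delta v+\nabla q.$$
We quote two facts, valid for all $1<l,s<\infty$.

**(S1)** (Solonnikov [14], Giga–Sohr [4].) For every $R\in L^l(0,1;L^s(\mathbb R^3_+))$, the Stokes system with force $R$ and zero initial and boundary values has a solution with
$$\|(v,\nabla v,W)\|_{L^lL^s}\lesssim\|R\|_{L^lL^s}.$$

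**(S2)** (Seregin [9]; see [11, Theorems 2.3 and 2.4].) Let $v,\nabla v,q,W\in L^lL^s$ on $(-1,0)\times B_1^+$. Assume $R=0$, $\operatorname{div}v=0$, and $v=0$ on $\{h=0\}$. Then for $s\le m<\infty$,
$$\|(v,\nabla v,W)\|_{L^lL^m((-1/4,0)\times B^+_{1/2})}\lesssim\|(v,\nabla v,q)\|_{L^lL^s((-1,0)\times B_1^+)}.$$
If $\beta=2-2/l-3/m\in(0,1)$, the parabolic $C^\beta$ norm of $v$ on the smaller cylinder obeys the same bound. The same statements hold for full balls. In that case $q(t,\cdot)$ is harmonic, and they are interior estimates for the heat equation.

Let $X=L^{3/2}_tL^s_y$, and define the averaged norm
$$\|w\|_{z,r}=r^{-4/3-3/s}\|w\|_{X(Q_r^+(z))}.$$
Call $(v,q)$ *admissible* on a box if $v,\nabla v,q,W\in X$, $\operatorname{div}v=0$, and $v=0$ on the face in $\{h=0\}$, if there is one. Define the scale-invariant quantities
$$\begin{aligned}N(z,r)&=r^2\|\nabla v\|_{z,r}+r^3\|W\|_{z,r},\\ M(z,r)&=r\|v\|_{z,r}+r^2\|\nabla v\|_{z,r}+r^2\|q\|_{z,r}.\end{aligned}$$

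**Lemma 3.** *If $(v,q)$ is admissible on $Q_r^+(z)$ and $0<\theta\le\theta_0:=1/64$, then*
$$N(z,\theta r)\lesssim\theta^{3/2}\min\{M(z,r),N(z,r)\}+\theta^{-3}r^3\|R\|_{z,r/2}.$$

*Proof.* Scale to $r=1$. Let $(v_1,q_1)$ be given by (S1) on $(t_z-1,t_z)$, with force $R\,\mathbf 1_{Q^+_{1/2}(z)}$. Normalise $q_1$ to have spatial mean zero in $Q_1^+(z)$. Then $v_1,\nabla v_1,q_1,W_1$ are bounded in $X(Q_1^+(z))$ by $C\|R\|_{z,1/2}$. So this pair contributes at most $C\theta^{-3}\|R\|_{z,1/2}$ to $N(z,\theta)$.

The pair $(v_2,q_2)=(v-v_1,q-q_1)$ solves the homogeneous system in $Q^+_{1/2}(z)$. Apply (S2) with $m=18$, so that $\beta=1/2$. If $h(z)\le1/16$, use the half-ball of radius $1/4$ about the boundary point below $z$. Otherwise use the ball of radius $1/16$ about $z$. In both cases the smaller cylinder contains $Q^+_\theta(z)$. By Hölder's inequality and the $C^{1/2}$ bound,
$$\theta^3\|W_2\|_{z,\theta}+\theta\|v_2-v_2(z)\|_{z,\theta}\lesssim\theta^{3/2}\big(M(z,1)+\|R\|_{z,1/2}\big).$$
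The left side also controls $\theta^2\|\nabla v_2\|_{z,\theta}$, by interpolation in space. This proves the bound with $M$.

Finally, subtract from $q$ its spatial mean. If $h(z)>1$, also subtract from $v$ its mean over $Q_1(z)$. This preserves admissibility, $N$ and $R$. Afterwards $M(z,1)\lesssim N(z,1)$ by Poincaré's inequality. ∎

The next lemma will start the induction.

**Lemma 4.** *There is $\delta>0$ with the following property. Let $(v,q)$ be admissible on $\mathcal C_a^+$, $a\le1$, with $\|(v,\nabla v,q)\|_X\le\Lambda$. Suppose that*
$$r^3\|R\|_{z,r/2}\le\delta N(z,r)+\Lambda r^{-4}\quad\text{whenever }Q_r^+(z)\subset\mathcal C_a^+.$$
*Then $N(z,r)\lesssim\Lambda r^{-4}$ whenever $Q^+_{2r}(z)\subset\mathcal C_a^+$.*

*Proof.* Let $S$ be the supremum of $r^4N(z,r)$ over all $Q^+_{2r}(z)\subset\mathcal C_a^+$. It is finite by admissibility.

For such $(z,r)$, cover $Q_r^+(z)$ by a bounded number of boxes $Q^+_{\theta_0r/2}(z_i)$ with $z_i\in\overline{Q_r^+(z)}$. Since $Q_r^+(z_i)\subset Q^+_{2r}(z)$, each pair $(z_i,r/2)$ competes in the supremum. Also $M(z_i,r/2)\lesssim\Lambda r^{-4}$. Lemma 3 gives
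$$r^4N(z,r)\lesssim\sum_ir^4N(z_i,\theta_0r/2)\lesssim\Lambda+\delta S.$$
Thus $S\le C(\Lambda+\delta S)$, and we take $\delta=1/(2C)$. ∎

## 4. Flattening

Assume the hypotheses of Proposition 2.

**The map.** Fix $\rho\in C_c^\infty((-1,1)\times(-1,1)^2)$ with integral one, even in the spatial variable. On $\mathcal C^+_{1/2}$ define
$$\psi(t,y)=\iint h^{-4}\rho\Big(\frac{t-\tau}{h^2},\frac{y'-\xi}{h}\Big)\varphi(\tau,\xi)\,d\tau\,d\xi,\qquad\Phi(t,y)=\big(t,y',h+\psi(t,y)\big).$$
Then $\psi$ is smooth for $h>0$ and has boundary value $\varphi$.

The convolution reproduces affine functions of $y'$. To estimate derivatives of $\psi$ at a point, subtract from $\varphi$ the affine function in (5) and differentiate the kernel. The remainder is $O(\varepsilon h^{1+\gamma})$ on the support of the kernel. Each space derivative costs $h^{-1}$ and each time derivative costs $h^{-2}$. Hence
$$|\psi|+|\nabla\psi|\lesssim\varepsilon,\qquad|\nabla^2\psi|+|\partial_t\psi|\lesssim\varepsilon h^{\gamma-1},\qquad|\nabla^3\psi|+|\partial_t\nabla\psi|\lesssim\varepsilon h^{\gamma-2}.\tag{7}$$
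For two points at distance $d$, it follows that
$$|\psi(z)-\psi(\tilde z)|\lesssim\varepsilon d,\qquad|\nabla\psi(z)-\nabla\psi(\tilde z)|\lesssim\varepsilon d^\gamma.\tag{8}$$
This is immediate if $d\ge1/2$. Otherwise, integrate (7) along a path that rises to height $\max\{d,h(z),h(\tilde z)\}$, crosses at that height, and descends.

So for small $\varepsilon$, the map $\Phi$ changes distances and volumes by a factor of at most $2$, and
$$D\cap\mathcal C_{1/3}\subset\Phi(\mathcal C^+_{1/2})\subset D\cap\mathcal C_{3/4}.$$

**The unknowns.** Put $J=1+\partial_3\psi$ and
$$U=u\circ\Phi,\qquad q=\pi\circ\Phi,\qquad v=\big(JU',\ U_3-\nabla'\psi\cdot U'\big).$$
The chain rule reads
$$(\partial_iu)\circ\Phi=\partial_iU-J^{-1}\partial_i\psi\,\partial_3U,\qquad i\in\{t,1,2,3\}.\tag{9}$$
Therefore
$$\operatorname{div}v=J\operatorname{div}'U'+\partial_3U_3-\nabla'\psi\cdot\partial_3U'=J\,(\operatorname{div}u)\circ\Phi=0.$$
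Also $v=0$ on $\{h=0\}$. We have $U=P(\nabla\psi)v$ for a smooth matrix function $P$ with $P(0)=\mathrm{Id}$.

Insert $U=P(\nabla\psi)v$ and (9) into (1). The terms containing $W$ form the flat Stokes operator, up to coefficients that vanish when $\nabla\psi=0$. In the other linear terms, $\nabla v$ is multiplied by $\nabla^2\psi$ or $\partial_t\psi$. The function $v$ is multiplied by $\nabla^3\psi$, $\partial_t\nabla\psi$, $(\nabla^2\psi)^2$ or $\partial_t\psi\,\nabla^2\psi$. All remaining factors are bounded. By (7),
$$\begin{gathered}R=A(\nabla\psi)W+R_0,\qquad A\text{ smooth},\quad A(0)=0,\\ |R_0|\lesssim\varepsilon\big(h^{\gamma-1}|\nabla v|+h^{\gamma-2}|v|\big)+|U||\nabla U|+|f\circ\Phi|.\end{gathered}\tag{10}$$

**The singular weights.** For a function $w$ on $Q_r^+(z)$, let $w^*(t,y')$ be the supremum of $|w|$ over the vertical segment of the box. That segment has length between $r$ and $2r$. On it,
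$$w^*\lesssim r^{-1/s}\big(\|w\|_{L^s}+r\|\partial_3w\|_{L^s}\big),\qquad\|h^{\gamma-1}\|_{L^s}\lesssim r^{\gamma-1+1/s},$$
the latter because $(1-\gamma)s<1$. Multiplying and integrating in $(t,y')$ gives
$$\|h^{\gamma-1}w^*\|_{z,r}\lesssim r^\gamma\big(\|\nabla w\|_{z,r}+r^{-1}\|w\|_{z,r}\big).\tag{11}$$
The same inequality holds on $\mathcal C^+_{1/2}$, with $r$ replaced by $1$.

We first deduce that $(v,q)$ is admissible on $\mathcal C^+_{1/2}$. Put $Y=(\nabla u)\circ\Phi$, so that $Y,\nabla Y\in X$. We have $|\nabla U|\lesssim Y^*$, and $|U|\lesssim hY^*$ by the boundary condition. Hence
$$\begin{aligned}|\nabla v|&\lesssim|\nabla U|+h^{\gamma-1}|U|,\\|\partial_tv|+|\nabla^2v|&\lesssim(|\partial_tu|+|\nabla^2u|)\circ\Phi+h^{\gamma-1}Y^*.\end{aligned}\tag{12}$$
These functions lie in $X$ by (11). Clearly $q,\nabla q\in X$ as well.

**The residual.** For $Q=Q_r^+(z)\subset\mathcal C^+_{1/2}$ define
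$$\begin{aligned}E(z,r)&=r^{-1/2}\big(\|U\|_{L^\infty L^2(Q)}+\|\nabla U\|_{L^2(Q)}\big),\\H(z,r)&=r^{-4/3}\|U\|^2_{L^3(Q)}+r^3\big\||U||\nabla U|\big\|_{z,r}.\end{aligned}$$
The energy space embeds in $L^3_{t,y}$ and in $L^6_tL^{18/7}_y$. The product of a function in the latter space with an $L^2_{t,y}$ function lies in $L^{3/2}_tL^{9/8}_y\subset X$. Together with Hölder's inequality and $3-5/\kappa\ge1+\gamma$, this gives
$$H\lesssim E^2,\qquad r\|v\|_{z,r}\lesssim E,\qquad r^3\|f\circ\Phi\|_{z,r}\lesssim r^{-1/3}\|f\circ\Phi\|_{L^{3/2}(Q)}\lesssim\varepsilon r^{1+\gamma}.\tag{13}$$

Now estimate (10) on $Q^+_{r/2}(z)$, using (11) with $w=\nabla v$. If $h(z)\le r$, the box $Q$ reaches the boundary, so $h^{\gamma-2}|v|\le h^{\gamma-1}(\nabla v)^*$. If $h(z)>r$, then $h^{\gamma-2}\lesssim r^{\gamma-2}$ on $Q_{r/2}(z)$. In both cases
$$r^3\|R\|_{z,r/2}\lesssim\varepsilon N+\varepsilon r^\gamma E+H+\varepsilon r^{1+\gamma}.\tag{14}$$
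Here and below, $N,E,H$ without arguments are evaluated at $(z,r)$.

## 5. Proof of Proposition 2

**Step 1: two decay inequalities.** For $Q=Q_r^+(z)\subset\mathcal C^+_{1/4}$ and $\theta\le\theta_0$ we claim
$$N(z,\theta r)\lesssim\theta^{3/2}N+\theta^{-3}\big(\varepsilon N+\varepsilon r^\gamma E+H+\varepsilon r^{1+\gamma}\big),\tag{15}$$
$$E(z,\theta r)\lesssim\theta E+\theta^{-3}\big(N+H+\varepsilon r^{1+\gamma}\big).\tag{16}$$
Inequality (15) is Lemma 3 combined with (14).

For (16) we use (2) in the original coordinates. Write $\Phi(z)=(t_z,\bar x)$, and note that
$$\Phi(Q^+_{\theta r}(z))\subset Q_{2\theta r}(\Phi(z)),\qquad D\cap Q_{r/2}(\Phi(z))\subset\Phi(Q).$$
Let $\chi$ be a standard cutoff that equals $1$ on $Q_{r/4}(\Phi(z))$ and, for $t<t_z$, vanishes outside $Q_{r/2}(\Phi(z))$. For $t\le t_z$ put
$$\zeta=r^3\chi\,\tau^{-3/2}e^{-|x-\bar x|^2/(4\tau)},\qquad\tau=\theta^2r^2+t_z-t,$$
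and continue $\zeta$ past $t_z$ as a nonnegative test function. The kernel solves the backward heat equation. So, for $t\le t_z$,
$$r^2|\partial_t\zeta+\Delta\zeta|\lesssim1,\qquad\zeta+r|\nabla\zeta|\lesssim\theta^{-4},\qquad\zeta\gtrsim\theta^{-3}\ \text{ on }Q_{2\theta r}(\Phi(z)).$$

Since $\int u\cdot\nabla\zeta\,dx=0$, we may replace $\pi$ in (2) by $\pi-c(t)$, where $c(t)$ is the spatial mean of $q$ in $Q$. The Sobolev–Poincaré inequality for $W^{1,1}\subset L^{3/2}$ gives
$$r^{-4/3}\|q-c\|_{L^{3/2}(Q)}\lesssim N.\tag{17}$$
Divide (2) by $r$. Apply Hölder's inequality with exponents $3$ and $3/2$, and use (13) and (17). We obtain
$$\theta^{-2}E(z,\theta r)^2\lesssim E^2+\theta^{-4}E\big(H+N+\varepsilon r^{1+\gamma}\big).$$
Young's inequality gives (16).

**Step 2: smallness at the first scale.** Use (2) with a fixed cutoff equal to $1$ on $\mathcal C_{3/4}$. By (6), the energy norm of $U$ on $\mathcal C^+_{1/2}$ is $\lesssim\varepsilon$. Thus $E(z,r)\lesssim\varepsilon r^{-1/2}$. By (6), (11) and the first line of (12), also $\|(v,\nabla v,q)\|_{X(\mathcal C^+_{1/2})}\lesssim\varepsilon$.

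By (13) and (14), Lemma 4 applies for small $\varepsilon$, with $a=2/5$ and $\Lambda=C\varepsilon$. Hence
$$E(z,\tfrac18)+N(z,\tfrac18)\lesssim\varepsilon\qquad\text{for all }z\in\overline{\mathcal C^+_{1/8}}.$$

**Step 3: induction.** Fix such a point $z$. We show that for $r=\theta^k/8$, $k\ge0$,
$$E(z,r)\le\varepsilon^{1/2}r^{1-\alpha},\qquad N(z,r)\le\varepsilon^{3/4}r^{1+\alpha}.\tag{18}$$
For $k=0$ and small $\varepsilon$, this is Step 2.

Assume (18) at radius $r$. Recall that $H\lesssim E^2$, $\gamma=2\alpha$ and $\alpha\le1/4$. The bracket in (15) is therefore $\lesssim\varepsilon r^{1+\alpha}$, and the bracket in (16) is $\lesssim\varepsilon^{3/4}r^{1-\alpha}$. Hence
$$\begin{aligned}N(z,\theta r)&\le C\big(\theta^{3/2}+\theta^{-3}\varepsilon^{1/4}\big)\,\varepsilon^{3/4}r^{1+\alpha},\\E(z,\theta r)&\le C\big(\theta+\theta^{-3}\varepsilon^{1/4}\big)\,\varepsilon^{1/2}r^{1-\alpha}.\end{aligned}$$
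Choose $\theta\le\theta_0$ so that $C\theta^{3/2}\le\frac12\theta^{1+\alpha}$ and $C\theta\le\frac12\theta^{1-\alpha}$. Then take $\varepsilon$ so small that $C\theta^{-3}\varepsilon^{1/4}\le\frac12\theta^{1+\alpha}$. This gives (18) at radius $\theta r$.

**Step 4: conclusion.** By (18), $N(z,r)\lesssim r^{1+\alpha}$ for all $r\le1/8$ and $z\in\overline{\mathcal C^+_{1/8}}$. Let $v_Q$ be the mean of $v$ over $Q=Q_r^+(z)$. Poincaré's inequality in space-time gives
$$\frac1{|Q|}\int_Q|v-v_Q|\lesssim r\|\nabla v\|_{z,r}+r^2\|\partial_tv\|_{z,r}\lesssim r^\alpha.$$
By Campanato's criterion, $v$ is $\alpha$-Hölder with respect to $d$ on $\overline{\mathcal C^+_{1/8}}$. By (8), so is $U=P(\nabla\psi)v$. Finally, $\Phi$ is bi-Lipschitz for $d$, and $\Phi(\mathcal C^+_{1/8})\supset D\cap\mathcal C_{1/10}$. ∎

This proves Theorem 1 for $l\ge3/2$, and with it the main theorem of [1].

## 6. Complements

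### 6.1. Time exponents $l<3/2$

The definition in [1] allows other exponent pairs before $(5/3,15/14)$ is chosen. For completeness we cover all of them, by time mollification as in [11, Theorem 2.5].

In Proposition 2, let $1<l<3/2$. The argument of §4 gives (10) and $W\in L^lL^s$. We also have $q\in L^{3/2}$, and $v,\nabla v\in L^2L^s$ by the energy bound and (11)–(12), applied at each time. It suffices to show $W\in X(\mathcal C_a^+)$ for all $a<1/2$, since §5 uses admissibility only on $\mathcal C^+_{2/5}$.

Put $\nu=(1-1/s)/6$, so that $0<\nu<\gamma/2$, and let $1/\tilde l=\max\{2/3,\,1/l-\nu\}$. We show that $W\in L^lL^s$ on all these boxes implies $W\in L^{\tilde l}L^s$ on all of them. Finitely many repetitions then finish the proof.

On vertical segments, $w^*\lesssim\|w\|_{L^s}^{1-1/s}\|w\|_{W^{1,s}}^{1/s}$. Apply this to $w=\nabla v$. Since
$$\frac12\Big(1-\frac1s\Big)+\frac1{sl}\le\frac1l-\nu,$$
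we get $h^{\gamma-1}(\nabla v)^*\in L^{\tilde l}L^s$. Hence $R_0\in L^{\tilde l}L^s$.

Let a subscript $\lambda$ denote mollification in time at scale $\lambda$. The pair $(v_\lambda,q_\lambda)$ is admissible with time exponent $\tilde l$. With $A=A(\nabla\psi)$, its residual is
$$AW_\lambda+\big[(AW)_\lambda-AW_\lambda\big]+(R_0)_\lambda.$$
By (8), the bracket is pointwise $\lesssim\lambda^{\gamma/2}|W|_\lambda$. By Young's convolution inequality, its $L^{\tilde l}L^s$ norm is $\lesssim\lambda^{\gamma/2-\nu}\|W\|_{L^lL^s}$, where the last norm is taken on a slightly larger box. This stays bounded as $\lambda\to0$.

Lemma 4 holds for every time exponent, with $4/3$ replaced by $2/\tilde l$ in the averaged norm. Indeed, it uses only the $M$-bound of Lemma 3 at $\theta=\theta_0$, which follows from (S1) and (S2) with $m=s$. Since $|A|\lesssim\varepsilon$, it bounds $W_\lambda$ in $L^{\tilde l}L^s$ on smaller boxes, uniformly in $\lambda$. Let $\lambda\to0$. This completes the proof of Theorem 1 for all $l>1$. ∎

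### 6.2. The singular set

**Corollary 5.** *Assume (3), and let $(u,\pi)$ be suitable with $l\ge3/2$. The boundary points near which $u$ is not Hölder continuous form a set of zero one-dimensional parabolic Hausdorff measure.*

*Proof.* Since $|\nabla u|^2$ is integrable, the usual Vitali covering argument [3] shows that
$$r^{-1}\int_{I_r}\int_{\Omega_\eta\cap B_r(x_0)}|\nabla u|^2\to0\qquad(r\to0)$$
outside a set of zero one-dimensional parabolic measure. Take a boundary point where this holds. Rescale as in §2, so that (5) holds, $\varphi(0)=0$ and $\|f\|_{L^\kappa}\le\varepsilon$.

Inequalities (15) and (16) did not use the smallness of $u$ or $\pi$. For $\theta\le\theta_0/2$ they also hold with $N,E,H$ defined on the boxes $\mathcal C_r^+$. Indeed, for $z=(\theta^2r^2,0)$ we have $\mathcal C^+_{\theta r}\subset Q^+_{2\theta r}(z)$ and $Q_r^+(z)\subset\mathcal C_r^+$.

Put $G(r)=r^{-1/2}\|\nabla U\|_{L^2(\mathcal C_r^+)}$, which tends to $0$. Since $U$ vanishes on $\{h=0\}$, we have $\|U\|_{L^3_y}^2\lesssim\|U\|_{L^2_y}\|\nabla U\|_{L^2_y}$. Together with the product estimate used for (13), this gives $H\lesssim EG$. So $Z=N+\theta^4E$ satisfies
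$$Z(\theta r)\le C\big(\theta+\theta^{-7}(\varepsilon+G(r))\big)Z(r)+C\theta^{-3}r.$$
Choose first $\theta$ and then $\varepsilon$ small. For small $r$ the factor in front of $Z(r)$ is at most $1/2$, so $Z(\theta^kr)\to0$.

By (13) and (17), at some small scale the rescaled pair $(u,\pi-c(t))$ satisfies (6). By §2, (5) holds at that scale too. Proposition 2 applies. ∎

### 6.3. A hypothesis on the force is necessary

The condition $f\in L^{5/3}_tL^{15/14}_x$ in the definition of solutions in [1] would not suffice by itself. Take $\eta=0$, $x_0\in\partial\Omega$ and $x_k=x_0-2^{-k}n(x_0)$. Let $V\in C_c^\infty(B_1)$ be nonzero and divergence free. For large $k_0$ put
$$u=\sum_{k\ge k_0}k\,V\big(4^k(x-x_k)\big),\qquad\pi=0,\qquad f=(u\cdot\nabla)u-\Delta u.$$
The summands have disjoint supports in $\Omega$. We have $u\in W^{1,2}_0\cap W^{2,15/14}$, $f\in L^{15/14}$ and $f\cdot u\in L^1$, and (2) holds with equality. The left side of (4) tends to $0$ with $r$, yet $u$ is unbounded near $x_0$.
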